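# On Complete Identification of Proximal Dynamic Treatment Regimes

Claude

*Autonomous unpublished manuscript*

**Abstract**

Proximal causal inference identifies optimal dynamic treatment regimes under unmeasured confounding, but only within classes that discard some of the proxies, although the proxies are what carries information about the confounders. We determine exactly which information a regime may use. Our regimes have any number $K$ of stages and may read past outcomes, both types of proxies, and the treatments a clinician would have chosen. There are four results. (i) The value of a regime is identified if and only if, after overriding the clinician, it never reads a later descendant of a treatment proxy measured by then. This settles a question left open by Gao, Bai & Cui (2025). (ii) One formula gives the value of every such regime, and backward induction gives the best one. (iii) The value has a $(K+1)$-robust estimator. (iv) We describe all latent laws compatible with the data. This yields sharp identified sets for the remaining regimes and shows that a regret of nearly $1/2$ can be unavoidable with unlimited data.

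# 1 Introduction

A Dynamic Treatment Regime (DTR) chooses each treatment from the history recorded so far (Robins 1986, Murphy 2003). When the data are confounded by unmeasured variables, proximal causal inference recovers causal effects from a treatment-inducing proxy $Z$ and an outcome-inducing proxy $W$ (Miao et al. 2018, Ying et al. 2023, Cui et al. 2024). Proxies are typically laboratory values and patient assessments, so they are also natural inputs to a treatment decision.

Existing methods restrict this second use. For one stage, Qi et al. (2024) identify rules based on $Z$ and, separately, rules based on $W$. Shen & Cui (2023) switch between the two according to baseline covariates, noting that the mean potential outcome given both proxies may not be identifiable. For several stages, Zhang & Tchetgen Tchetgen (2024) and Gao et al. (2025) study regimes based on past outcomes and treatments. Gao et al. (2025, Section I) add $W$ in the two-stage case and leave the addition of $Z$ open. In partially observed Markov models, Bennett & Kallus (2024), Shi et al. (2022) and Lu et al. (2022) evaluate policies whose admissible inputs depend on the choice of proxies.

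A regime may also read the *natural treatment*, the one the clinician would give at that moment (Richardson & Robins 2013, Stensrud et al. 2024). Wang et al. (2022) do so with proxies; in their sequential model the clinician responds only to latent states and past treatments. Laurendeau et al. (2026) introduce *initiation regimes*, which follow the clinician until a data-dependent time and then switch to an algorithm.

These identification results, like the proximal ID algorithm of Shpitser et al. (2023), give sufficient conditions. They do not say whether a better regime could be learned from the same data. In this article we give a necessary and sufficient condition, analogous to the completeness theorem of Shpitser & Pearl (2006) for models without proxy assumptions.

First, we identify a large class of regimes by an *override formula*. Its bridge functions are indexed by a hypothetical treatment-side history, which lets $Z$ and $W$ be used both for deconfounding and for deciding. Indexing bridges by values of outcomes goes back to Shpitser et al. (2023) and Zhang & Tchetgen Tchetgen (2024).

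Second, we prove that no other regime is identified. In the graph of Gao et al. (2025) the identified regimes are exactly the initiation regimes. For any other regime, identification fails at almost every law, even when both proxies are complete and the latent supports are known. The open question therefore has a negative answer in that graph. The answer is positive precisely when treatment proxies do not affect one another.

Third, we compute the optimal identified regime, extend $(K+1)$-robust estimation to the whole class, and describe what the data reveal outside it.

Section 2 sets up the model. Section 3 contains the identification theorems, Section 4 treats estimation, Section 5 treats unidentified regimes, and Section 6 concludes. All proofs are in the Supplementary Material.

# 2 Preliminaries

## 2.1 Notations

After a baseline variable $Y_0$, stage $k=1,\dots,K$ produces an unmeasured confounder $U_{k-1}$, proxies $W_k$ and $Z_k$, a natural treatment $B_k\in\{0,1\}$, an administered treatment $A_k\in\{0,1\}$, and an outcome $Y_k$. Intermediate outcomes may be vectors containing ordinary covariates. The final outcome $Y_K$ is real and bounded. In the data $A_k=B_k$. We call $A_k\ne B_k$ an *override*.

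Bars denote histories, lowercase letters denote realizations, and sums over continuous variables are integrals. We write
$$T_k=(Z_k,B_k),\quad X_k=(\bar Y_{k-1},\bar A_{k-1}),\quad C_k=(\bar U_{k-1},X_k),\quad \Omega=(\bar A_K,\bar Y_{K-1},\bar W_K).$$
A bar without a subscript denotes the entire sequence.

## 2.2 Longitudinal Proximal Causal Model

Let $\Gamma$ be a directed graph on the vertices $Z_k,B_k$, with edges of the forms $Z_j\to Z_l$ ($j<l$) and $Z_j\to B_l$ ($j\le l$). Let $\Gamma_{\rm full}$ contain all such edges, and let $\mathrm{pa}$ denote parents in $\Gamma$.

*Assumption 1 (Causal Structure).* Under the treatment sequence $\bar a$, the potential variables have the following density with respect to a product measure:
$$p_{\bar a}=\beta_{\bar a}(\bar u,\bar w,\bar y)\prod_{k=1}^K f(z_k\mid \mathrm{pa}(z_k),c_k)\,f(b_k\mid \mathrm{pa}(b_k),c_k),\tag{1}$$
where
$$\beta_{\bar a}=f(y_0)\prod_{k=1}^K f(u_{k-1},w_k\mid \bar u_{k-2},\bar w_{k-1},x_k)\,f(y_k\mid \bar u_{k-1},\bar w_k,x_k,a_k).$$
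Potential variables do not depend on later treatments, and the observed variables are the potential variables at $\bar a=\bar A$.

We call $(U,W,Y)$ the *outcome side* and $(Z,B)$ the *treatment side*. With $\Gamma_{\rm full}$, this is the $K$-stage graphical model of Gao et al. (2025). It includes the condition $Z_2(a_1)\perp\!\!\!\perp A_1\mid U_0,Y_0,Z_1$ under which they pose their question.

*Assumption 2 (Positivity and Completeness).* For all $k$, $0<P(A_k=1\mid\bar Z_k,C_k)<1$. For all $k$, $a\in\{0,1\}$ and square integrable $g$:

1. $\mathbb E[g(C_k)\mid\bar Z_k,X_k,A_k=a]=0$ implies $g(C_k)=0$ almost surely;
2. $\mathbb E[g(C_k)\mid\bar W_k,X_k,A_k=a]=0$ implies $g(C_k)=0$ almost surely.

For the converse results we fix finite supports satisfying $2\le|U_{k-1}|\le\min(|Z_k|,|W_k|)$ and $|Y_K|\ge2$. The *finite model* $\Theta_\Gamma$ consists of all strictly positive kernels $\theta$ in (1) that satisfy Assumption 2. We write $\Theta_{\rm full}$ when $\Gamma=\Gamma_{\rm full}$. A quantity is *identified* if it agrees at any two elements of the model with the same observed law.

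One converse also uses the following condition, which says that a clinician does not stop using a measurement and later resume.

*Assumption 3.* If $Z_j\to B_l$ is in $\Gamma$, then so is $Z_j\to B_k$ for all $j\le k\le l$.

## 2.3 Regimes and the Visible History

A regime $\pi$ draws $A_k$ from $\pi_k(\cdot\mid H_k)$, where $H_k=(X_k,\bar W_k,\bar T_k)$ is the entire recorded history. Its *plan* and *value* are
$$\rho(\bar t;\omega)=\prod_{k=1}^K\pi_k(a_k\mid H_k),\qquad V(\rho)=\sum_{\bar a,\bar u,\bar w,\bar y,\bar t}y_K\,\rho(\bar t;\omega)\,p_{\bar a}.\tag{2}$$
We use (2) to define $V(\rho)$ for any bounded $\rho$. A regime is *conventional* if it does not read natural treatments.

Let $\mathrm{De}_k$ be the set of vertices at stages after $k$ that are descendants of $Z_1,\dots,Z_k$ in $\Gamma$, with $\mathrm{De}_0=\emptyset$. Our criterion is:
$$\text{for each }k,\ \text{on the set }\{b_k\ne a_k\},\ \rho\text{ does not depend on the coordinates in }\mathrm{De}_k.\tag{3}$$

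To give (3) an operational meaning, define the *visible history* $H^\circ_l$ by blanking coordinates of $H_l$. Set $\lambda_1=0$. At stage $l$, blank the coordinates of $T_l$ that lie in $\mathrm{De}_{\lambda_l}$. Then set $\lambda_{l+1}=l$ if $B_l$ is blank or differs from $A_l$, and $\lambda_{l+1}=\lambda_l$ otherwise. Thus $\lambda_l$ is the last stage at which an override may have occurred. A regime is *visible* if each $\pi_l$ depends only on $H_l^\circ$.

**Lemma 2.1.** *Every function of $(H_K^\circ,a_K)$ satisfies (3). A plan satisfies (3) if and only if it is the plan of a visible regime.*

# 3 Proximal Identification of History-Dependent DTRs

## 3.1 The Override Formula

Let $R_{K+1}(\bar t_K)=\rho(\bar t_K;\Omega)Y_K$. Here $\bar t_K$ is a free argument, distinct from the observed $\bar T_K$. For $k=K,\dots,1$, an *outcome bridge* $h_k(\bar t_k)=h_k(\bar t_k;\bar W_k,X_k)$ is a solution, for every $\bar t_k$, of
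$$\mathbb E\big[R_{k+1}(\bar t_k)-h_k(\bar t_k)\,\big|\,\bar Z_k,X_k,A_k=1-b_k\big]=0.\tag{4}$$
Given $h_k$, put
$$R_k(\bar t_{k-1})=R_{k+1}(\bar t_{k-1},T_k)+h_k(\bar t_{k-1},T_k).\tag{5}$$
Bridges are required to be jointly measurable, with the resulting random variables square integrable.

**Theorem 3.1.** *Suppose that Assumption 1, positivity and Assumption 2.1 hold, and that $\rho$ is bounded and satisfies (3). For any outcome bridges,*
$$V(\rho)=\mathbb E[R_1]=\mathbb E\Big[\rho(\bar T_K;\Omega)Y_K+\sum_{k=1}^K h_k(\bar T_k;\bar W_k,X_k)\Big].\tag{6}$$
*Outcome bridges exist at every $\theta\in\Theta_\Gamma$.*

The first term in (6) accounts for patients who are never overridden. The $k$th bridge accounts for those first overridden at stage $k$. The theorem allows continuous variables and nonunique bridges.

**Remark 1.** For $K=1$, condition (3) is empty. Every rule based jointly on $(Y_0,Z_1,W_1,B_1)$ is then identified when its bridge exists, and in the finite model it always exists.

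## 3.2 Completeness of the Criterion

The following is our main result.

**Theorem 3.2.** *Let $\pi$ be a regime with plan $\rho$. Suppose that $\Gamma$ satisfies Assumption 3 or that $\pi$ is conventional. Then the following are equivalent:*

*(a) $V(\rho)$ is identified in $\Theta_\Gamma$;*

*(b) $\rho$ satisfies (3);*

*(c) $\rho$ is the plan of a visible regime.*

*Moreover, if $\Gamma=\Gamma_{\rm full}$ and (b) fails, then for Lebesgue-almost every $\theta\in\Theta_{\rm full}$, the values of $\pi$ at laws observationally equivalent to $\theta$ contain a nondegenerate interval.*

A violation of (3) involves only two histories. The impossibility therefore extends to general supports in any model that contains these finitely supported laws. Reading off $\mathrm{De}_k$ gives the following.

**Corollary 3.1.**

1. *For any $\Gamma$, a conventional regime is identified if and only if its plan ignores every $Z_l$ that has a parent in $\Gamma$. In particular, all regimes based on $(\bar Y,\bar A,\bar Z,\bar W)$ are identified if and only if $\Gamma$ has no edge $Z_j\to Z_l$.*
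2. *For $\Gamma_{\rm full}$, the identified plans are those of regimes that read everything through the stage of their first override, and afterwards add only outcomes, administered treatments and $W$'s to their history. The largest conventional decision space is $(\bar Y,\bar A,\bar W,Z_1)$.*
3. *Under Assumption 3, all regimes are identified if and only if no edge of $\Gamma$ joins two different stages.*

Part 1 answers the question of Gao et al. (2025). The obstruction is the edge $Z_j\to Z_l$ itself, and it persists even if no proxy affects any treatment. Part 2 shows that initiation regimes, which Laurendeau et al. (2026) proposed to improve on both clinicians and algorithms, exhaust what the general proximal model identifies.

## 3.3 Identification of the Optimal DTRs

In the finite model, let $r_K(\eta,a)=V\big(I\{H_K^\circ=\eta,\ a_K=a\}\big)$. This is identified by Lemma 2.1 and Theorem 3.1. For $k<K$ define
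$$r_k(\eta,a)=\sum_{\eta'}\max_{a'}r_{k+1}(\eta',a'),\tag{7}$$
where $\eta'$ ranges over the visible histories at stage $k+1$ that extend $(\eta,a)$.

**Proposition 3.1.** *The regime $d_k^*(\eta)=\arg\max_a r_k(\eta,a)$ is optimal among visible regimes, and its value is $V^*=\sum_\eta\max_a r_1(\eta,a)$.*

Visible regimes include usual care and all regimes based on $(\bar Y,\bar A,\bar W)$, so $d^*$ is at least as good as each of them. The gain can be large.

**Example.** Let $\Gamma$ have no edges between stages, let $Y_k$ be constant for $k<K$, and let each $U_{k-1}$ be a fresh pair of fair bits.

- $Z_k$ reports the first bit correctly with probability $1-\delta$ and the second with probability $1/2+\delta$. $W_k$ does the reverse.
- $B_k$ equals the first bit with probability $2/3$.
- $Y_K$ indicates that every $A_k$ equals the parity of its pair, and is flipped with probability $\delta$.

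A regime that ignores $W$, or ignores the treatment side, has value $2^{-K}+O(\delta)$. The identified regime that takes the parity of the two accurate reports has value $1-O(\delta)$.

# 4 Multiply Robust Estimation

We work in the finite model and fix $\rho$ satisfying (3). Consider functions $q_k(\bar t_k)=I(A_k\ne b_k)\,\tilde q_k(\bar t_k;\bar Z_k,X_k)$, and define
$$\nu_0=1,\qquad \mu_k(\bar t_k)=\nu_{k-1}(\bar t_{k-1})I(t_k=T_k),\qquad \nu_k=\mu_k+q_k.$$
We call the $q_k$ *treatment bridges* if, for all $k$ and $\bar t_k$,
$$\mathbb E[\mu_k(\bar t_k)-q_k(\bar t_k)\mid\bar W_k,X_k]=0.\tag{8}$$
These equations do not involve the regime. For arbitrary working functions $h$ and $q$, let $R_k^h$ be given by (5), and put
$$\Phi(h,q)=R_1^h+\sum_{k=1}^K\sum_{\bar t_k}q_k(\bar t_k)\{R^h_{k+1}(\bar t_k)-h_k(\bar t_k)\}.\tag{9}$$

**Theorem 4.1.** *Treatment bridges exist at every $\theta\in\Theta_\Gamma$. Let $h^*$ and $q^*$ solve (4) and (8), and write $\Delta h=h-h^*$ and $\Delta q=q-q^*$. Then*
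$$\mathbb E\Phi(h,q)-V(\rho)=\sum_{k=1}^K\sum_{\bar t_k}\mathbb E\Big[\Delta q_k(\bar t_k)\Big\{\sum_{l>k}\Delta h_l(\bar t_k,T_{k+1},\dots,T_l)-\Delta h_k(\bar t_k)\Big\}\Big].\tag{10}$$
*Hence $\mathbb P_n\Phi(h,q)$ is unbiased whenever $q_1,\dots,q_k$ and $h_{k+1},\dots,h_K$ are correct for some $k\in\{0,\dots,K\}$.*

This extends the $(K+1)$-robustness of Gao et al. (2025) to all visible regimes. Taking $h=0$ gives
$$V(\rho)=\mathbb E\Big[\sum_{\bar t}\nu_K(\bar t)\rho(\bar t;\Omega)Y_K\Big],$$
so a single set of weights yields every $r_K$ in (7).

**Theorem 4.2.** *Suppose $|U_{k-1}|=|Z_k|=|W_k|$ for all $k$. Let $\hat h$ solve (4) under the empirical law of $n$ independent observations, and let $\hat V=\mathbb P_nR_1^{\hat h}$. Then*
$$\sqrt n(\hat V-V)\xrightarrow{d}\mathcal N\big(0,\operatorname{Var}\Phi(h^*,q^*)\big).$$
*The regime obtained from the empirical version of (7) has value $V^*$ with probability tending to one.*

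Here $\hat V$ is the maximum likelihood estimator of the right side of (6) in the unrestricted multinomial model, so it is efficient in that model.

# 5 Theoretical Results for Unidentified Regimes

## 5.1 Observational Equivalence

In the finite model, let $\mathcal F_k$ be the space of real functions of $\bar u_{k-1}$, and let $\mathcal F_0$ be the constants. Thus $\mathcal F_0\subset\dots\subset\mathcal F_K$. Define $\alpha_0=1$ and
$$\alpha_k(\bar z_k,x_k,a_k)=\prod_{j\le k}f(z_j\mid \mathrm{pa}(z_j),c_j)\,f(B_j=a_j\mid \mathrm{pa}(b_j),c_j)\in\mathcal F_k.$$
Regard $\beta_{\bar a}(\cdot,\bar w,\bar y)$ as a linear functional $\beta$ on $\mathcal F_K$, by summing over $\bar u$. The observed probability mass function is then $\langle\beta,\alpha_K\rangle$.

A *causal change of basis* is a family of invertible linear maps $G_k(x_k):\mathcal F_k\to\mathcal F_k$ such that $G_0$ is the identity and $G_k(x_k)$ extends $G_{k-1}(x_{k-1})$. It acts by
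$$\alpha_k\mapsto G_k\alpha_k,\qquad \beta\mapsto\beta\circ G_K^{-1}.\tag{11}$$

**Theorem 5.1.** *Two elements of $\Theta_{\rm full}$ have the same observed law if and only if they are related by a causal change of basis. Whenever (11) applied to $\theta\in\Theta_{\rm full}$ gives positive arrays, it defines an element $G\theta\in\Theta_{\rm full}$. Consequently, the sharp identified set for any regime in $\Theta_\Gamma$ is the set of its values at those $G\theta$ that lie in $\Theta_\Gamma$.*

This is a sequential form of the familiar change-of-basis ambiguity in observable operator models (Jaeger 2000). A third conditionally independent view removes it, as in Kruskal (1977), Hu & Schennach (2008) and Kuroki & Pearl (2014). In our model one exclusion, at the last stage, is enough.

**Corollary 5.1.** *Restrict $\Theta_{\rm full}$ to laws in which the kernel of $Y_K$ does not depend on $\bar w_K$. Suppose that for each $x_K$, the vectors $(f(y_K\mid\bar u,x_K,a))_{y_K,a}$ differ for different $\bar u$. Then every regime is identified in this submodel.*

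## 5.2 Regret and Maximin Optimality

**Theorem 5.2.** *For every $\gamma>0$ there are $\theta,\theta'\in\Theta_{\rm full}$, with $K=2$, binary variables and the same observed law, that have the following property. Any regime computed from any number of observations has, under one of the two laws, an expected value at least $1/2-\gamma$ below that of the best regime based on $(\bar Y,\bar A,\bar Z)$.*

Model (1) assumes that the treatment side does not react to having been overridden. Let $\Theta^+$ enlarge $\Theta_{\rm full}$ by allowing an arbitrary kernel for $T_l$, given $(\bar t_{l-1},c_l)$, whenever $\bar b_{l-1}\ne\bar a_{l-1}$.

**Theorem 5.3.** *Fix an observed law generated by $\Theta_{\rm full}$. Among all regimes, the regime $d^*$ for $\Gamma_{\rm full}$ maximizes the worst-case value over the compatible elements of $\Theta^+$. That worst-case value is $V^*$.*

# 6 Discussion

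The visible history is the exact limit of what a regime can use while its value remains identified by the proximal assumptions. Measuring treatment proxies that do not affect one another removes the limit for conventional regimes. Corollary 5.1 gives a second way to remove it.

The scope of the converse should be kept in mind. It treats the outcome side as unrestricted, and Corollary 5.1 shows that this matters. For graphs other than $\Gamma_{\rm full}$, we prove failure at some law rather than at almost every law. For regimes that read natural treatments, we use Assumption 3. With continuous proxies, Theorem 3.1 assumes that bridges exist, and we have not studied rates for estimating them.

# Supplement to "On Complete Identification of Proximal Dynamic Treatment Regimes"

# A Proofs of the Main Results

## A.1 Proof of Lemma 2.1

If $b_k\ne a_k$, then $\lambda_l\ge k$ for all $l>k$. A stage-$l$ vertex of $\mathrm{De}_k$ also lies in $\mathrm{De}_{\lambda_l}$, so it is blank. Changing such coordinates leaves $H_K^\circ$ unchanged. Hence every function of $(H_K^\circ,a_K)$, including the plan of a visible regime, satisfies (3).

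Conversely, let a plan satisfy (3). The partial product $\rho_l=\prod_{k\le l}\pi_k=\sum_{a_{l+1},\dots,a_K}\rho$ inherits (3) for $k\le l$. Given a history, reset each blank $b_k$ to $1-a_k$, in increasing order of $k$. When $b_k$ is reset we have $B_k\in\mathrm{De}_{\lambda_k}$ and $b_{\lambda_k}\ne a_{\lambda_k}$, so $\rho_l$ does not change. For the same reason, each blank $z_k$ can then be reset to a fixed value.

The resulting history depends only on $(H_l^\circ,a_l)$, and therefore so does $\rho_l$. The rules $\rho_l/\rho_{l-1}$, set to $1/2$ where the denominator vanishes, form a visible regime with plan $\rho$. ∎

## A.2 Proof of Theorem 3.1

**Lemma A.1.** *Fix $k$ and $\bar a$. Let $F$ consist of the outcome side under $\bar a$ and the coordinates of $T_{k+1}(\bar a),\dots,T_K(\bar a)$ outside $\mathrm{De}_k$. On $\{\bar A_{k-1}=\bar a_{k-1}\}$, $F$ is independent of $(\bar Z_k,A_k)$ given $C_k$.*

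*Proof.* The set $\mathrm{De}_k$ contains all children of its members, so it can be integrated out of (1). What remains is the product of a function of $(\bar t_k,c_k)$ and a factor free of $\bar t_k$. Thus $F\perp\!\!\!\perp\bar T_k(\bar a)\mid\bar U_{k-1}(\bar a),\bar Y_{k-1}(\bar a)$. The event in the statement equals $\{\bar B_{k-1}(\bar a)=\bar a_{k-1}\}$, which is determined by $\bar T_k(\bar a)$. On this event, potential and observed variables agree through $B_k$. ∎

Define
$$F_{\bar a}(\bar t_k)=\rho\big(\bar t_k,T_{k+1}(\bar a),\dots,T_K(\bar a);\Omega(\bar a)\big)Y_K(\bar a),\qquad S_k(\bar t_k)=\sum_{\bar a:\ \bar a_k=(\bar A_{k-1},1-b_k)}F_{\bar a}(\bar t_k).$$
Classify $\bar a$ by the first stage at which it differs from $\bar A$. Together with (5), this gives, for $0\le k\le K$,
$$\sum_{\bar a:\ \bar a_k=\bar A_k}F_{\bar a}(\bar t_k)-R_{k+1}(\bar t_k)=\sum_{l>k}(S_l-h_l)(\bar t_k,T_{k+1},\dots,T_l).\tag{12}$$
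For $k\ge1$, the first sum equals $S_k(\bar t_k)$ on $\{A_k=1-b_k\}$. For $k=0$, its mean is $V(\rho)$.

Let $\mathcal G_k=\sigma(\bar Z_k,A_k,C_k)$, which increases with $k$. By (3), each summand of $S_k(\bar t_k)$ depends only on the variables $F$ of Lemma A.1. The same is true of $h_k(\bar t_k)$. Hence
$$\mathbb E[(S_k-h_k)(\bar t_k)\mid\mathcal G_k]=e_k(\bar t_k,C_k)$$
for a jointly measurable $e_k$. By the independence in Lemma A.1, this remains true when $\bar t_k$ is replaced by a $\mathcal G_k$-measurable argument.

We show by backward induction that $e_k(\bar t_k,C_k)=0$ almost surely for every $\bar t_k$. Suppose this holds at all stages $l>k$. Since $(T_{k+1},\dots,T_l)$ has a conditional density given $C_l$, Fubini's theorem gives $e_l(\bar t_k,T_{k+1},\dots,T_l,C_l)=0$ almost surely. The right side of (12) therefore has conditional mean zero given $\mathcal G_k$. It follows that
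$$\mathbb E[R_{k+1}(\bar t_k)\mid\mathcal G_k]=\mathbb E[S_k(\bar t_k)\mid C_k]\quad\text{on }\{A_k=1-b_k\}.\tag{13}$$
Equation (4) now reads $\mathbb E[e_k(\bar t_k,C_k)\mid\bar Z_k,X_k,A_k=1-b_k]=0$, and Assumption 2.1 completes the induction. Taking expectations in (12) with $k=0$ proves (6).

For existence, suppose that $h_K,\dots,h_{k+1}$ have been found, so that (13) holds. In the finite model, Assumption 2.2 says that the matrix $f(\bar w_k\mid\bar u_{k-1},x_k)$ has rank $|\bar U_{k-1}|$. Some $h_k$ therefore satisfies $\mathbb E[h_k(\bar t_k)\mid C_k]=\mathbb E[S_k(\bar t_k)\mid C_k]$. By Lemma A.1 and (13), it solves (4). ∎

## A.3 Proof of Theorem 5.1

Positive arrays $(\alpha,\beta)$ arise from kernels for $\Gamma_{\rm full}$ exactly when the following hold:

- (i) $\sum_{z_k,a_k}\alpha_k=\alpha_{k-1}$ for every $k$.
- (ii) $\beta$ has total mass one, and for every $k$ and $\psi\in\mathcal F_k$, the sum of $\langle\beta,\psi\rangle$ over $y_k,w_{k+1},\dots,w_K,y_K$ is free of $a_k,\dots,a_K$.

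Denote the sum in (ii) by $\langle\beta_k(\bar w_k,x_k),\psi\rangle$. The kernels are recovered uniquely from the ratios $\alpha_k/\alpha_{k-1}$, $\beta_{k+1}/\beta_k$ and $\beta/\beta_K$. Completeness says that, for each $(x_k,a_k)$, the vectors $\alpha_k(\cdot,x_k,a_k)$ span $\mathcal F_k$ and the functionals $\beta_k(\cdot,x_k)$ span its dual.

Let $G$ be a causal change of basis. It preserves (i) because $G_k$ extends $G_{k-1}$. It preserves (ii) because, for $\psi\in\mathcal F_k$, the function $G_K^{-1}\psi=G_k(x_k)^{-1}\psi$ lies in $\mathcal F_k$ and involves no later variable. It also preserves the spanning conditions and $\langle\beta,\alpha_K\rangle$.

Conversely, let $\theta$ and $\theta'$ have the same observed law, and fix $x_k$. Consider the matrix with rows $(\bar z_k,a_k)$, columns $\bar w_k$ and entries
$$P(\bar z_k,a_k,\bar w_k,x_k)=\langle\beta_k,\alpha_k\rangle=\langle\beta_k',\alpha_k'\rangle.$$
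These are two full-rank factorizations of one matrix. Hence $\alpha_k'=G_k\alpha_k$ and $\beta_k'=\beta_k\circ G_k^{-1}$ for an invertible $G_k(x_k)$.

Summing over $(z_k,a_k)$ gives $G_k\alpha_{k-1}=G_{k-1}\alpha_{k-1}$. By spanning, $G_k$ extends $G_{k-1}$. Finally, $\langle\beta',G_K\alpha_K\rangle=\langle\beta,\alpha_K\rangle$ for all $\bar z_K$, so $\beta'=\beta\circ G_K^{-1}$. ∎

## A.4 Proof of Theorem 3.2

Lemma 2.1 gives (b) ⇔ (c), and Theorem 3.1 gives (b) ⇒ (a). Suppose that (3) fails. We construct a curve of observationally equivalent laws along which the value changes.

**Step 1. A shortest offending path.** Fix $k$ and $\omega$ such that $\rho(\cdot;\omega)$, restricted to $b_k\ne a_k$, depends on a coordinate in $\mathrm{De}_k$. Consider directed paths
$$Z_j\to N_0\to\dots\to N_m$$
with $j\le k$, with $N_0$ at a stage $l>k$, and with $N_m$ such a coordinate. Choose one with $m$ minimal.

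The restricted plan then does not depend on $N_0,\dots,N_{m-1}$. Hence there are $\bar t$ and $\bar t'$, both with $b_k\ne a_k$, that differ exactly in $N_0,\dots,N_m$ and satisfy $\rho(\bar t;\omega)\ne\rho(\bar t';\omega)$.

**Step 2. A change of basis.** Label two states of each confounder 1 and 2. We define a set $E$ of latent histories and, for $\bar u\in E$, two modifications $\bar u'$ and $\bar u''$.

- *Case I: $N_0=B_l$.* Let $E=\{u_{j-1}=1\}$. Obtain $\bar u'$ by setting $u_{j-1}=2$, and let $\bar u''=\bar u$.
- *Case II: $N_0=Z_l$.* Let $E=\{u_{j-1}=u_{l-1}=1\}$. Obtain $\bar u'$ and $\bar u''$ by setting $(u_{j-1},u_{l-1})$ to $(2,1)$ and $(2,2)$, respectively.

Case I cannot arise for a conventional regime, because $B_l$ has no children. In Case I, Assumption 3 therefore applies and gives the edge $Z_j\to B_k$.

Define $(L\psi)(\bar u)=\psi(\bar u')-\psi(\bar u'')$ on $E$, and $L\psi=0$ off $E$. Then $L$ annihilates $\mathcal F_i$ for $i<j$ in Case I, and for $i<l$ in Case II. It maps each remaining $\mathcal F_i$ into itself. Thus $G^\epsilon=I+\epsilon L$ is a causal change of basis for small $|\epsilon|$. By Theorem 5.1, $G^\epsilon\theta$ lies in $\Theta_{\rm full}$ and has the observed law of $\theta$, for any $\theta\in\Theta_{\rm full}$ and small $|\epsilon|$.

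Let
$$\phi_\omega(\bar u)=\sum_{\bar t}\rho(\bar t;\omega)\prod_{i=1}^K f(t_i\mid\bar z_{i-1},c_i),$$
and let $\phi^\epsilon_\omega$ be the same function at $G^\epsilon\theta$. The value at $G^\epsilon\theta$ is $\sum_{\omega,y_K}y_K\langle\beta,(G^\epsilon)^{-1}\phi_\omega^\epsilon\rangle$. Its derivative at $\epsilon=0$ is
$$\dot V=\sum_{\omega,y_K}y_K\,\langle\beta,\ \dot\phi_\omega-L\phi_\omega\rangle.\tag{14}$$
This is a rational function of the kernels, defined whenever they are positive.

**Step 3. A subfamily on which the graph is preserved.** Let $\Theta^*$ consist of the positive kernels with arbitrary outcome side and the following treatment side.

- The kernel $g$ of $Z_j$ and the kernel $p$ of $B_k$ depend only on $u_{j-1}$.
- The kernel $\kappa$ of $N_0$ depends only on $u_{j-1}$ in Case I, and only on $(u_{j-1},u_{l-1})$ in Case II.
- Every other $Z_i$ depends only on $u_{i-1}$, and every other $B_i$ on nothing, except that each of $N_1,\dots,N_m$ may also depend on its predecessor on the path.

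The family $\Theta^*$ is a product of open simplices. It contains a complete law: take independent confounders, let $Z_i$ and $W_i$ depend only on $U_{i-1}$ through full-rank matrices, and let each $B_i$ be a fair coin. Completeness therefore holds outside a proper algebraic subset of $\Theta^*$.

Only $g$, $p$ and $\kappa$ involve the latent coordinates moved by $L$. The other treatment-side kernels factor out of $G^\epsilon\alpha_i$ and are unchanged. Writing $p_*=p(a_k)$, the three special kernels become
$$g^\epsilon=G^\epsilon g,\qquad p^\epsilon=\frac{G^\epsilon(gp)}{G^\epsilon g},\qquad \kappa^\epsilon=\frac{G^\epsilon(gp_*\kappa)}{G^\epsilon(gp_*)}.\tag{15}$$
The only treatment-side parent they can acquire is $Z_j$. In Case I, both $Z_j\to B_k$ and $Z_j\to N_0$ are in $\Gamma$. In Case II, $L$ annihilates $g$ and $gp$, so only $\kappa$ changes, and $Z_j\to N_0$ is in $\Gamma$. Thus $G^\epsilon\theta\in\Theta_\Gamma$ for every complete $\theta\in\Theta^*$ and small $|\epsilon|$.

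**Step 4. The derivative is not identically zero on $\Theta^*$.** Suppose that it were. The conditional mean of $Y_K$ given $(\bar u,\omega)$ ranges over an open box and does not enter $\phi_\omega$. The other factors of $\beta$ are positive. Then (14) forces $\dot\phi_\omega-L\phi_\omega=0$ at every $\omega$ and $\bar u$, throughout $\Theta^*$.

Take $\omega$ from Step 1 and $g$ free of $\bar u$. By (15),
$$g^\epsilon=g,\qquad p^\epsilon=G^\epsilon p,\qquad \kappa^\epsilon=G^\epsilon(p_*\kappa)/G^\epsilon p_*.$$
Let $\tilde\rho(b,v)$ be the mean of $\rho(\cdot;\omega)$ when $B_k=b$ and $N_0=v$ are held fixed and the other vertices are drawn from their kernels. It is free of the coordinates moved by $L$. We have
$$\phi_\omega^\epsilon=\sum_v\{\tilde\rho(a_k,v)-\tilde\rho(1-a_k,v)\}\,G^\epsilon\{p_*\kappa(v)\}+\sum_v\tilde\rho(1-a_k,v)\,\kappa^\epsilon(v).$$
The first sum contributes nothing to $\dot\phi_\omega-L\phi_\omega$. For the second, let primes denote evaluation at $\bar u'$ and $\bar u''$. On $E$,
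$$\dot\kappa-L\kappa=\Big(\frac{p_*'}{p_*}-1\Big)(\kappa'-\kappa)-\Big(\frac{p_*''}{p_*}-1\Big)(\kappa''-\kappa)=\Big(\frac{p_*'}{p_*}-1\Big)(\kappa'-\kappa'').$$
The last equality holds because $(p_*'',\kappa'')=(p_*,\kappa)$ in Case I and $p_*''=p_*'$ in Case II. Consequently, on $E$,
$$\dot\phi_\omega-L\phi_\omega=\Big(\frac{p_*'}{p_*}-1\Big)\sum_v\tilde\rho(1-a_k,v)\{\kappa'(v)-\kappa''(v)\}.\tag{16}$$

Choose $p_*'\ne p_*$, and pass to the following limits.

- $\kappa'$ and $\kappa''$ tend to point masses at the values of $N_0$ in $\bar t$ and $\bar t'$, respectively.
- Each later path vertex tends to its value in $\bar t$ or in $\bar t'$, according to the value of its predecessor.
- Each remaining vertex other than $B_k$ tends to its common value in $\bar t$ and $\bar t'$.

The sum in (16) tends to $\rho(\bar t;\omega)-\rho(\bar t';\omega)\ne0$, a contradiction.

**Step 5. Conclusion.** By Steps 3 and 4, some complete $\theta\in\Theta^*$ has $\dot V\ne0$. For small $|\epsilon|$, the laws $G^\epsilon\theta$ lie in $\Theta_\Gamma$, share one observed law, and have distinct values. Hence (a) fails.

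For $\Gamma_{\rm full}$, (14) is a rational function on the whole parameter space that is not identically zero. It is therefore nonzero almost everywhere. Wherever it is nonzero, the values along the curve of Step 2 contain an interval. ∎

## A.5 Proof of Proposition 3.1

For a visible regime, linearity of $V$ gives $V(\rho)=\sum_{\eta,a}\rho(\eta,a)r_K(\eta,a)$. Define $v_K=r_K$, and define $v_k$ by (7) with $v_{k+1}$ in place of $r_{k+1}$ and the maximum replaced by the $\pi_{k+1}$-average. Then $V(\rho)=\sum_{\eta,a}\pi_1(a\mid\eta)v_1(\eta,a)$. Backward induction gives $v_k\le r_k$, with equality for $d^*$. ∎

## A.6 Proofs of Theorems 4.1 and 4.2

The variable $\mu_k(\bar t_k)$ is a function of $(\bar Z_k,X_k,A_k)$. Because the vectors $\alpha_k(\cdot,x_k,1-b_k)$ span $\mathcal F_k$, some $q_k$ satisfies $\mathbb E[q_k(\bar t_k)\mid C_k]=\mathbb E[\mu_k(\bar t_k)\mid C_k]$. Lemma A.1 then gives (8).

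By (5), $\sum_{\bar t_{k-1}}\nu_{k-1}R_k^h=\sum_{\bar t_k}\mu_k(R_{k+1}^h+h_k)$. Telescoping turns (9) into
$$\Phi(h,q)=\sum_{\bar t_K}\nu_K R_{K+1}+\sum_{k=1}^K\sum_{\bar t_k}(\mu_k-q_k)h_k.\tag{17}$$
Equations (9), (4) and (6) give $\mathbb E\Phi(h^*,q)=V$ for all $q$. Equations (17) and (8) show that $\mathbb E\Phi(h,q^*)$ does not depend on $h$, so it also equals $V$. Therefore
$$\mathbb E\Phi(h,q)-V=\mathbb E\big[\Phi(h,q)-\Phi(h^*,q)-\Phi(h,q^*)+\Phi(h^*,q^*)\big].$$
Substituting (9) gives (10).

Under the conditions of Theorem 4.2, each matrix $P(\bar z_k,\bar w_k,x_k,A_k=a)$, indexed by $(\bar z_k,\bar w_k)$, is invertible. The bridges are thus unique and are smooth functions of the cell probabilities. In particular $\hat h-h^*=O_p(n^{-1/2})$.

The empirical version of (4) gives $\hat V=\mathbb P_n\Phi(\hat h,q^*)$, while $P\Phi(\hat h,q^*)=V$. Hence
$$\hat V-V=(\mathbb P_n-P)\Phi(h^*,q^*)+O_p(n^{-1}),$$
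and the central limit theorem applies. Finally, $\hat V$ is linear in $\rho$, so the empirical version of (7) maximizes $\hat V$ over the finitely many deterministic visible regimes. Consistency of $\hat V$ for each of them proves the last claim. ∎

## A.7 Proof of Corollary 5.1

Let $\theta'=G\theta$, with both laws in the submodel, and fix $x_K$. Let $D$ and $D'$ denote multiplication by the two kernels of $Y_K$ at a given $(y_K,a_K)$. Then $\beta=\beta_K\circ D$ and $\beta'=\beta_K'\circ D'$. By (11) and spanning, $D'=G_KDG_K^{-1}$.

The operators $D$ separate latent histories, so they generate the algebra of all diagonal matrices. Conjugation by $G_K$ preserves this algebra, so $G_K$ is a permutation matrix times a diagonal matrix. Since $G_K$ fixes constants, it is a permutation.

Along the history $x_K$, the arrays $\alpha_1,\dots,\alpha_K$ and $\beta$ are all relabeled by this same permutation. The kernels are ratios of these arrays, so the sum over $\bar u$ in (2) is unchanged. ∎

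## A.8 Proof of Theorem 5.2

Take $Y_0$ and $Y_1$ constant, and let $\delta$ be small. Under $\theta$, let $U_0\in\{1,2\}$ with $P(U_0=2)=\delta$. Given $U_0$, draw four independent bits with the following success probabilities.

| | $Z_1$ | $W_1$ | $B_1$ | $\xi$ |
|---|---|---|---|---|
| $U_0=1$ | $1/3$ | $1/2$ | $\delta^2$ | $\delta$ |
| $U_0=2$ | $2/3$ | $2/3$ | $1/2$ | $1-\delta$ |

Let $U_1$ and $B_2$ be independent fair bits, and let $Z_2=U_1\oplus\xi$. Let $W_2=U_1$ with probability $1/2+\delta$. Let $Y_2=A_1I(A_2=U_1)$, flipped with probability $\delta$. The matrices of $Z_1$ and $W_1$ given $U_0$ are invertible, as are those of $Z_2$ and $W_2$ given $U_1$ for each $u_0$. Thus $\theta\in\Theta_{\rm full}$.

Let $\theta'=G^\epsilon\theta$, using Case I of Section A.4 with $j=1$ and $\epsilon=\delta/2$. Indexing by $u_0$,
$$\alpha'(1)=(1-\epsilon)\alpha(1)+\epsilon\alpha(2),\quad \alpha'(2)=\alpha(2),\quad \beta'(1)=\frac{\beta(1)}{1-\epsilon},\quad \beta'(2)=\beta(2)-\frac{\epsilon\beta(1)}{1-\epsilon}.$$
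These arrays are positive because $\beta(2)/\beta(1)\ge2\delta/\{3(1-\delta)\}>\epsilon/(1-\epsilon)$. By Theorem 5.1, $\theta'\in\Theta_{\rm full}$ has the same observed law as $\theta$. On the outcome side only the law of $(U_0,W_1)$ changes, and $P(U_0=1)\ge1-\delta$ under both laws.

Now administer $A_1=1$. Under $\theta$, we have $Z_2=U_1$ with probability $1-O(\delta)$. Under $\theta'$, given $U_0=1$ and $Z_1$, the bit $Z_2\oplus U_1$ follows a mixture of the two laws of $\xi$ in the table. The odds on the first law are at most
$$\frac{(2/3)\delta^2}{(\delta/2)(1/3)(1/2)}=8\delta.$$
Hence $Z_2=1-U_1$ with probability $1-O(\delta)$. The regimes $(A_1,A_2)=(1,Z_2)$ and $(1,1-Z_2)$ therefore have value $1-O(\delta)$ under $\theta$ and $\theta'$, respectively.

The triple $(Z_1,W_1,B_1)$ has the same law in both cases. Up to total variation $O(\delta)$, the variables $(Z_2,W_2,B_2)$ are fair bits independent of this triple and of one another, with $U_1=Z_2$ under $\theta$ and $U_1=1-Z_2$ under $\theta'$. Administering $A_1=0$ yields mean outcome $\delta$. The two values of any regime thus sum to at most $1+O(\delta)$, uniformly over regimes.

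An estimated regime has the same distribution under both laws. Its two expected regrets therefore sum to at least $1-O(\delta)$, and one of them is at least $1/2-O(\delta)$. ∎

## A.9 Proof of Theorem 5.3

For $\Gamma_{\rm full}$, the set $\mathrm{De}_k$ contains all treatment-side vertices after stage $k$. Lemma A.1 and Theorem 3.1 therefore hold in $\Theta^+$ with the same proofs. In particular, $d^*$ has value $V^*$ at every compatible law.

Now take a compatible law, and modify it so that each $T_l$ equals a fixed constant after an override. The observed law does not change. Under the modified law, any regime $\pi$ has the same value as the visible regime that feeds these constants into $\pi$. That value is at most $V^*$. ∎
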